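\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp moment inequalities of every order\\ for Gaussian quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a nonzero real symmetric matrix and let $G\sim N(0,I_n)$. We prove that
\[
 \|G^{\mathsf T}MG-\tr M\|_p\le\|g^2-1\|_p\,\|M\|_{\mathrm F}
\]
for every $p>2$, where $g$ is standard Gaussian, and that only matrices of rank one give equality. This was known for $p\ge4$. The full range answers a question of Bartczak, Nayar, and Zwara, and the second-chaos case of a question of Janson. For $0<p<2$ we determine the sharp constants in both directions. The minimizer is a product of two independent Gaussian variables below a critical exponent $p_0\approx1.63$ and a centered square above it. In particular, the sharp $L^1$--$L^2$ constant is $2/\pi$.
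\end{abstract}

\section{Introduction}

After diagonalization, a centered Gaussian quadratic form is a linear combination of independent copies of $g^2-1$, and its variance is twice the sum of the squared coefficients. Finding its extreme moments at a given variance is therefore a sharp Khinchin problem for an asymmetric law. Bartczak, Nayar, and Zwara~\cite[Question~6]{BNZ} asked for the largest absolute moment of each order $p>2$.

The estimates of Hanson and Wright~\cite{HW} and of Lata\l a~\cite{Latala} control these moments up to universal factors. For even integers $p$, Janson showed that a Hermite polynomial in one variable maximizes $\|F\|_p/\|F\|_2$ on every Wiener chaos, and he asked about the other exponents~\cite[Corollary~7.36 and Remark~7.37]{Janson}; see also~\cite{LC}. Pang~\cite{Pang} settled the case of quadratic forms for all real $p\ge4$ by comparing the form with a difference of two Gamma variables. That comparison cannot give the sharp constant for $2<p<4$, where the Gamma difference has larger moments than $g^2-1$. On the Gaussian side, Galatan~\cite{Galatan} proved that a variance-one element $F$ of any chaos satisfies $\|F\|_p\ge\|g\|_p$ for $p>2$ and $\|F\|_p\le\|g\|_p$ for $1\le p<2$. He left the range $0<p<1$ open.

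We prove that rank one is extremal for every $p>2$. We also find the minimum for $0<p<2$ and the supremum for $0<p<1$. Together with Galatan's lower bound, this determines both sharp constants for quadratic forms at every $p>0$. Chaoses of higher order are not considered.

The proof first shows that an extremal matrix has at most one eigenvalue of each sign. Lagrange multipliers were combined with the unimodality of Gamma convolutions by Sz\'ekely and Bakirov~\cite{SB}, and later in~\cite{RSA}, to study tails of nonnegative forms with fixed trace. We adapt this idea by adding a Gaussian coordinate and absorbing the test function into the convolution, so that theorems of Yamazato~\cite{Yamazato} and Kwa\'snicki~\cite{Kw} apply. A contour integral with a single sign change then handles the remaining one-parameter family. The minimizer switches at one exponent; a similar transition for centered log-concave laws was found in~\cite{MRTT}.

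We write $\|X\|_p=(\E|X|^p)^{1/p}$ and $\|M\|_{\mathrm F}^2=\tr(M^2)$, and $g,g'$ denote independent standard Gaussian variables. A matrix is called \emph{balanced} if it has rank two and trace zero. Its normalized quadratic form has the law of $\sqrt2\,gg'$.

\begin{theorem}\label{thm:main}
Let $M\in\R^{n\times n}$ be nonzero and symmetric, let $G\sim N(0,I_n)$, and put $Q=(G^{\mathsf T}MG-\tr M)/\|M\|_{\mathrm F}$.
\begin{enumerate}
\item For every $p>2$,
\[
 \|Q\|_p\le\|g^2-1\|_p,
\]
and the matrices giving equality are exactly those of rank one.
\item For every $0<p<2$,
\[
 \min\bigl\{\sqrt2\,\|g\|_p^2,\ \|g^2-1\|_p\bigr\}\le\|Q\|_p<\sqrt2\,\|g\|_p,
\]
and both constants are optimal. The two terms in the minimum agree at exactly one $p_0\in(0,2)$, and $p_0>1$. The lower bound is attained if and only if either $p\le p_0$ and $M$ is balanced, or $p\ge p_0$ and $M$ has rank one.
\end{enumerate}
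\end{theorem}

Part~(1) for $p\ge4$ is Pang's theorem, and the upper bound in part~(2) for $p\ge1$ is Galatan's. Our proofs use neither result. Numerically $p_0\approx1.63$, but this value is not needed below. At $p=1$ the lower bound reads
\[
 \E|G^{\mathsf T}MG-\tr M|\ge\frac2\pi\sqrt{\operatorname{Var}(G^{\mathsf T}MG)}.
\]
By approximation, the non-strict inequalities hold on the whole second Wiener chaos.

Section~\ref{sec:reduction} reduces the problem to rank two, and Section~\ref{sec:two} compares the forms of rank at most two. Section~\ref{sec:gauss} proves the Gaussian upper bound and ends with the proof of Theorem~\ref{thm:main}.

\section{Rank-two reduction}\label{sec:reduction}

Let $X_j=g_j^2-1$ with $g_j$ standard Gaussian, let $N\sim N(0,2)$, and let $E,E'$ be exponential variables with mean $2$. All of these are independent. If $a_1,\dots,a_n$ are the eigenvalues of $M/\|M\|_{\mathrm F}$, then $\sum_ja_j^2=1$ and $Q$ has the law of $Q_a=\sum_ja_jX_j$. For $0\le\tau\le1$, define
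\begin{equation}\label{eq:V}
 V_\tau=b_1X_1-b_2X_2,\qquad
 b_1=\tfrac12\bigl(\sqrt{2-\tau^2}+\tau\bigr),\qquad
 b_2=\tfrac12\bigl(\sqrt{2-\tau^2}-\tau\bigr).
\end{equation}
Then $V_0\stackrel d=\sqrt2\,gg'$ and $V_1\stackrel d=g^2-1$. If no two nonzero $a_j$ have the same sign, then $Q_a\stackrel d=\pm V_\tau$ with $\tau=|\sum_ja_j|$.

We use four types of even test functions:
\begin{itemize}
\item[(A)] $f\in C^2(\R)$ is even, and $f''$ is convex, nonconstant, and of polynomial growth;
\item[(B)] $f(x)=|x|^p$ with $2<p<3$;
\item[(C)] $f(x)=-|x|^p$ with $1\le p<2$;
\item[(D)] $f(x)=e^{-s|x|}$ with $s>0$.
\end{itemize}
Type (A) contains $|x|^p$ for all $p\ge3$. In each case the distributional derivative $f''$ is a locally integrable function plus a multiple, possibly zero, of the point mass at $0$. Its limit at $\pm\infty$ is denoted by $\ell$. Thus $\ell=+\infty$ for (A) and (B), and $\ell=0$ for (C) and (D). With $c_p=\frac2\pi\Gamma(p+1)|\sin\frac{\pi p}2|$, we have the standard formulas
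\begin{equation}\label{eq:fourier}
\begin{aligned}
 |x|^p&=c_p\int_0^\infty\bigl(\cos ux-1+\tfrac12u^2x^2\bigr)u^{-p-1}\dd u&&(2<p<4),\\
 -|x|^p&=c_p\int_0^\infty(\cos ux-1)\,u^{-p-1}\dd u&&(0<p<2),\\
 e^{-s|x|}&=\frac2\pi\int_0^\infty\frac{s\cos ux}{s^2+u^2}\dd u&&(s>0).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:reduction}
Let $f$ be of one of the types {\rm(A)--(D)} and let $\sum_ja_j^2=1$. Then
\[
 \E f(Q_a)\le\max_{0\le\tau\le1}\E f(V_\tau).
\]
The inequality is strict if two nonzero coefficients have the same sign.
\end{theorem}

We shall optimize over the larger family $W=\sigma N+\sum_ja_jX_j$. Call $W$ \emph{regular} if $\sigma\ne0$ or if two nonzero $a_j$ have the same sign.

A regular $W$ has a density $\rho$ which satisfies $\rho(x)\le Ce^{-c|x|}$, has at most one discontinuity, and is continuous at $0$. This is clear when $\sigma\ne0$. Otherwise we may assume $a_1,a_2>0$. Then $a_1g_1^2+a_2g_2^2$ has density
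\[
 \frac{\mathbf 1_{\{x>0\}}}{4\pi\sqrt{a_1a_2}}\int_0^{2\pi}
 \exp\Bigl[-\frac x2\Bigl(\frac{\cos^2\theta}{a_1}+\frac{\sin^2\theta}{a_2}\Bigr)\Bigr]\dd\theta .
\]
Centering moves the jump to $-a_1-a_2\ne0$. Any further nonzero summand removes the jump and preserves exponential decay.

For regular $W$, put
\[
 \psi(y)=\int_\R\rho(x-y)\,f''(\mathrm dx),\qquad
 \Omega=\{y\in\R:\rho\text{ is continuous at }-y\}.
\]
The function $\psi$ has polynomial growth, is continuous on $\Omega$, and tends to $\ell$ at $\pm\infty$. It is the derivative of the locally Lipschitz function $y\mapsto\E f'(W+y)$.

The next lemma rests on the following case of a theorem of Kwa\'snicki~\cite[Corollary~1.2]{Kw}.
\begin{quote}
\emph{Let $h$ be the density of the sum of a nondegenerate Gaussian variable and a finite real linear combination of Gamma variables, all independent. Then $h^{(k)}$ changes sign exactly $k$ times, for every $k\ge0$.}
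\end{quote}
We use $k=1$, where the statement is Yamazato's unimodality theorem~\cite{Yamazato}, and $k=3$.

\begin{lemma}\label{lem:shape}
If $W$ is regular and $\lambda<\ell$, then $\{y\in\Omega:\psi(y)\le\lambda\}$ is the intersection of $\Omega$ with a bounded, possibly empty, interval.
\end{lemma}

\begin{proof}
The set is bounded because $\psi\to\ell$. It suffices to show that
\begin{equation}\label{eq:quasi}
 \min\{\psi(y_2),\ell\}\le\max\{\psi(y_1),\psi(y_3)\}
 \qquad\text{for }y_1<y_2<y_3\text{ in }\Omega.
\end{equation}
Adding an independent $\varepsilon g$ to $W$ replaces $\psi$ by $\E\psi(\,\cdot+\varepsilon g)$, which converges to $\psi$ on $\Omega$ as $\varepsilon\to0$. We may therefore assume $\sigma\ne0$.

For type (A), $\psi$ is convex. For types (B) and (C), let $\varphi$ be the characteristic function of $W$. Differentiating \eqref{eq:fourier} after averaging gives
\[
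 \psi(y)-\psi(0)=c_p\int_0^\infty u^{1-p}\re\bigl[(1-e^{iuy})\varphi(u)\bigr]\dd u .
\]
Let $h_\varepsilon$ be the density of $W+(\Gamma_1-\Gamma_2)/\varepsilon$, where $\Gamma_1,\Gamma_2$ are further independent Gamma variables with shape $(p-1)/2$ and rate $1$. They are taken to be zero if $p=1$. The corresponding characteristic function is $\varepsilon^{p-1}(u^2+\varepsilon^2)^{(1-p)/2}\varphi(u)$. Since $p<3$, Fourier inversion and dominated convergence yield
\[
 \psi(y)-\psi(0)=\lim_{\varepsilon\downarrow0}\pi c_p\varepsilon^{1-p}
 \bigl[h_\varepsilon(0)-h_\varepsilon(-y)\bigr].
\]
Each $h_\varepsilon$ is unimodal, so \eqref{eq:quasi} follows.

For type (D), we have $\psi(y)=\frac2sh''(-y)$, where $h$ is the density of $W+(E-E')/(2s)$. Suppose that \eqref{eq:quasi} fails. Then $\psi(y_1)$ and $\psi(y_3)$ are negative and smaller than $\psi(y_2)$. A positive function vanishing at infinity is not concave on any half-line, so $\psi$ is positive somewhere to the left of $y_1$ and somewhere to the right of $y_3$. Since $\psi\to0$ at $\pm\infty$, its derivative takes the signs $+,-,+,-,+,-$ in this order. This is impossible, because $h'''$ changes sign only three times.
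\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Append zero coefficients so that $n\ge3$, and maximize $\E f(W)$ on the sphere $\sigma^2+\sum_ja_j^2=1$. Since $f$ is even, it is enough to prove that no maximizer is regular. Suppose that $W$ is a regular maximizer, with $\sigma\ge0$.

\medskip\noindent\emph{First-order conditions.}
The function $f'$ has polynomial growth and is continuous away from $0$, and $W$ has no atoms. Hence $\E f(W)$ is a $C^1$ function of $(\sigma,a)\neq0$. At the maximizer its gradient is $2\lambda(\sigma,a)$, where $2\lambda=\E Wf'(W)$. For types (C) and (D) we have $xf'(x)<0$ when $x\ne0$, so $\lambda<\ell$ in all cases.

Weighting the law of $g_j^2$ by $g_j^2$ gives the law of $g_j^2+E$. Therefore
\begin{equation}\label{eq:partial}
 \frac{\partial}{\partial a_j}\E f(W)=\E X_jf'(W)=\E f'(W+a_jE)-\E f'(W).
\end{equation}
If $H$ is locally Lipschitz and $H'$ has polynomial growth, integration by parts gives
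\begin{equation}\label{eq:exp}
 \E H(tE)-H(0)=2t\,\E H'(tE).
\end{equation}
Thus \eqref{eq:partial} equals $2a_j\Phi(a_j)$, where $\Phi(t)=\E\psi(tE)$, and
\begin{equation}\label{eq:lagrange}
 \Phi(a_j)=\lambda\qquad\text{whenever }a_j\ne0.
\end{equation}

We also have
\begin{equation}\label{eq:zero}
 \psi(0)\le\lambda,\qquad\text{with equality if }\sigma>0.
\end{equation}
For $\sigma>0$ this follows from $2\lambda\sigma=\E Nf'(W)=2\sigma\psi(0)$. For $\sigma=0$, let $\rho_\theta$ be the density of $W_\theta=W\cos\theta+N\sin\theta$. Gaussian integration by parts gives
\[
 \frac1{\sin\theta}\frac{\mathrm d}{\mathrm d\theta}\E f(W_\theta)
 =2\cos\theta\int_\R\rho_\theta(x)f''(\mathrm dx)-\E Wf'(W_\theta).
\]
As $\theta\downarrow0$, the densities $\rho_\theta$ obey a uniform exponential bound and converge to $\rho$ at its continuity points, which include $0$. The right-hand side thus tends to $2\psi(0)-2\lambda$, and maximality proves \eqref{eq:zero}.

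\medskip\noindent\emph{At most one coefficient of each sign.}
By Lemma~\ref{lem:shape} and \eqref{eq:zero}, there is $y_*\ge0$ such that $\psi\le\lambda$ almost everywhere on $(0,y_*)$ and $\psi>\lambda$ almost everywhere on $(y_*,\infty)$. Consequently
\[
 2t\,e^{y_*/(2t)}\bigl(\Phi(t)-\lambda\bigr)
 =\int_0^\infty(\psi(y)-\lambda)\,e^{-(y-y_*)/(2t)}\dd y
\]
has a strictly positive derivative for $t>0$. So $\Phi-\lambda$ has at most one positive zero $t$, and $\Phi'(t)>0$ there. By \eqref{eq:lagrange}, all positive coefficients equal $t$.

Suppose that $a_1=a_2=t$. Replace these coefficients by $\sqrt{t^2+v}$ and $\sqrt{t^2-v}$, and write $W_v$ and $\Phi_v$ for the resulting variable and function. Then
\begin{equation}\label{eq:split}
 \frac{\mathrm d}{\mathrm dv}\E f(W_v)=\Phi_v\bigl(\sqrt{t^2+v}\bigr)-\Phi_v\bigl(\sqrt{t^2-v}\bigr).
\end{equation}
The identities
\[
 \Phi_v(r)=\frac{\E f'(W_v+rE)-\E f'(W_v)}{2r},\qquad
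 \frac{\partial}{\partial r}\E f'(W_v+rE)=\frac{\E[(E-2)f'(W_v+rE)]}{2r}
\]
show that $\Phi_v'(r)$ is jointly continuous near $(v,r)=(0,t)$. Hence \eqref{eq:split} is positive for small $v>0$, contrary to maximality. There is thus at most one positive coefficient. Since $(\sigma,-a)$ is also a maximizer, there is at most one negative coefficient.

\medskip\noindent\emph{The Gaussian coordinate.}
Regularity now forces $\sigma>0$, and since $n\ge3$ we may assume $a_n=0$. For small $\varepsilon\in\R$, let $W^\varepsilon$ be obtained by replacing $(\sigma,a_n)$ with $(\sqrt{\sigma^2-\varepsilon^2},\varepsilon)$. The function
\[
 F_\varepsilon(y)=\E f\Bigl(y+\sqrt{\sigma^2-\varepsilon^2}\,N+\sum_{j<n}a_jX_j\Bigr)
\]
is smooth in $(y,\varepsilon^2)$, with derivatives of polynomial growth, and $F_0''=\psi$. The first four moments of $X_n$ are $0,2,8,60$, and those of $N$ are $0,2,0,12$. Taylor's formula gives
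\[
 \E f(W^\varepsilon)-\E f(W)=\E F_\varepsilon(\varepsilon X_n)-\E F_\varepsilon(\varepsilon N)
 =\tfrac43\psi'(0)\varepsilon^3+2\psi''(0)\varepsilon^4+O(|\varepsilon|^5).
\]
Therefore $\psi'(0)=0$ and $\psi''(0)\le0$.

Let $\widetilde\psi$ be the function associated with $\sigma N/\sqrt2+\sum_ja_jX_j$, and put $k(x)=\widetilde\psi(\sigma x)-\lambda$. Since $\psi(y)=\E\widetilde\psi(y+\sigma g)$ and $\psi(0)=\lambda$, we obtain
\[
 \E k(g)=0,\qquad \E gk(g)=\sigma\psi'(0)=0,\qquad \E g^2k(g)=\sigma^2\psi''(0)\le0.
\]
By Lemma~\ref{lem:shape}, the nonempty set $\{k\le0\}$ is an interval $[x_1,x_2]$. But then
\[
 \E g^2k(g)=\E(g-x_1)(g-x_2)k(g)>0,
\]
a contradiction.
\end{proof}

\section{Rank-two comparison}\label{sec:two}

We now locate the maximum in Theorem~\ref{thm:reduction}. Let $Y=X_1+E$ and $Y'=X_2+E'$. Their common density $\rho_Y(y)$ is proportional to $(1+y)^{1/2}e^{-y/2}$ on $(-1,\infty)$. Since $\frac{1+y}{1-y}>e^{2y}$ for $0<y<1$,
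\begin{equation}\label{eq:skew}
 \rho_Y(y)>\rho_Y(-y)\qquad(y>0).
\end{equation}

For types (B)--(D), the derivative of $\E f(V_\tau)$ will be a positive multiple of the following integral. Let $\mu(z)=z^{2-p}$ with $1\le p<3$, or $\mu(z)=z^3/(z^2+r^2)$ with $r>0$. For $\beta>0$, put
\begin{equation}\label{eq:I}
 I(\beta)=\im\int_0^\infty\omega_\beta,\qquad
 \omega_\beta=\mu(z)\,e^{-iz/2}(1-iz+\beta z^2)^{-3/2}\dd z .
\end{equation}
All powers are principal. When $\re z>0$, the number $1-iz+\beta z^2=z(z^{-1}-i+\beta z)$ is a product of two numbers with positive real part, so $\omega_\beta$ is holomorphic there. The integrand is integrable at $0$ and is $O(|z|^{-2})$ at infinity in the fourth quadrant.

\begin{lemma}\label{lem:sign}
The integral \eqref{eq:I} has the following properties.
\begin{enumerate}
\item If $\mu(z)=z^{2-p}$ with $2\le p<3$, then $I(\beta)>0$ for all $\beta>0$.
\item If $\mu(z)=z^{2-p}$ with $1<p<2$, there is $c>0$ such that $(\beta+c)^{3/2}I(\beta)$ is strictly decreasing in $\beta$.
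\item If $\mu(z)=z$ or $\mu(z)=z^3/(z^2+r^2)$, then $I(\beta)<0$ for all $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The limit at zero.}
Rotate the path to the ray $\arg z=-\pi/4$. On this ray $e^{-iz/2}$ decays exponentially and $|1-iz+\beta z^2|\ge|1-iz|\ge1/\sqrt2$. Hence $I(0+)$ exists and is the imaginary part of the integral of $\omega_0$ over the ray. We have
\[
 z\,e^{-iz/2}(1-iz)^{-3/2}=-2\frac{\mathrm d}{\mathrm dz}\bigl[e^{-iz/2}(1-iz)^{-1/2}\bigr].
\]
For $\mu(z)=z$ the integral is therefore $2$, and $I(0+)=0$.

For real $z$ we have $e^{-iz/2}(1-iz)^{-3/2}=\E e^{izY/2}$. If $\mu(z)=z^{2-p}$ with $2<p<3$, rotating back to the real axis and using \eqref{eq:skew} gives
\[
 I(0+)=\int_0^\infty z^{2-p}\,\E\sin(zY/2)\dd z
 =\E\bigl[\sgn(Y)\,|Y/2|^{p-3}\bigr]\int_0^\infty z^{2-p}\sin z\dd z>0.
\]
If $\mu(z)=z^3/(z^2+r^2)$, we first subtract $z$ from $\mu$ and then rotate back. This gives
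\[
 I(0+)=-r^2\int_0^\infty\frac{z\,\E\sin(zY/2)}{z^2+r^2}\dd z
 =-\frac{\pi r^2}2\,\E\bigl[\sgn(Y)e^{-r|Y|/2}\bigr]<0.
\]
In these two computations, the integrals over $(0,R)$ for fixed $Y$ are bounded uniformly in $R$ by $C|Y|^{p-3}$ and by $C$, respectively. This justifies the exchange with the expectation.

\medskip\noindent\emph{A contour independent of $\beta$.}
Let $\mathcal C$ consist of the arc $z=2e^{-i\alpha}\sin\alpha$, $0<\alpha<\pi/2$, followed by the half-line $z=-it$, $t\ge2$. On the half-line we take boundary values from the right. On the arc $1-iz=e^{-2i\alpha}$, so the function $w=(1-iz)/z^2$ satisfies
\[
 w=\frac1{4\sin^2\alpha}\quad\text{on the arc},\qquad
 w=\frac{t-1}{t^2}\quad\text{on the half-line}.
\]
Thus $w$ is real and decreases from $\infty$ to $0$ along $\mathcal C$, with value $1/4$ at the corner. For $c>0$, differentiation of \eqref{eq:I} followed by Cauchy's theorem gives
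\begin{equation}\label{eq:monotone}
\begin{aligned}
 \frac{\mathrm d}{\mathrm d\beta}\bigl[(\beta+c)^{3/2}I(\beta)\bigr]
 &=\frac32(\beta+c)^{1/2}\im\int_0^\infty\frac{1-iz-cz^2}{1-iz+\beta z^2}\,\omega_\beta\\
 &=\frac32(\beta+c)^{1/2}\int_{\mathcal C}\frac{w-c}{w+\beta}\,\im\omega_\beta .
\end{aligned}
\end{equation}
The only possible pole on $\mathcal C$ is the pole of $z^3/(z^2+r^2)$ at $-ir$ when $r\ge2$. In that case we shall take $c=(r-1)/r^2$, so that the factor $1-iz-cz^2$ cancels it.

On the arc, $\mathrm dz=2e^{-2i\alpha}\dd\alpha$ and $\arg(1-iz+\beta z^2)=-2\alpha$. Hence $\im\omega_\beta$ has the sign of $\sin\Theta$, where
\[
 \Theta=\alpha-\sin\alpha\cos\alpha+\arg\mu(z).
\]
On the half-line, $\mathrm dz=-i\dd t$ and $\arg(1-iz+\beta z^2)=-\pi$. Hence $\im\omega_\beta$ has the sign of $-\im\mu(-it)$.

\medskip\noindent\emph{Powers.}
For $\mu(z)=z^{2-p}$ we have
\[
 \Theta=\alpha\Bigl(p-1-\frac{\sin2\alpha}{2\alpha}\Bigr)\in(-\pi,\pi),
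 \qquad -\im\mu(-it)=t^{2-p}\sin\frac{\pi p}2 .
\]
The quotient $\sin(2\alpha)/(2\alpha)$ decreases from $1$ to $0$ along the arc.

If $p=2$, then $\im\omega_\beta$ is positive on the arc and zero on the half-line, so $I(\beta)=\int_{\mathcal C}\im\omega_\beta>0$. If $2<p<3$, it is positive on the arc and negative on the half-line. Then \eqref{eq:monotone} is positive for $c=1/4$, and $I(0+)>0$ completes part~(1).

If $1<p<2$, then $\im\omega_\beta$ is negative up to a point $\alpha_p\in(0,\pi/2)$, which depends only on $p$, and positive on the rest of $\mathcal C$. So \eqref{eq:monotone} is negative for $c=1/(4\sin^2\alpha_p)$. This is part~(2).

If $p=1$, then $\im\omega_\beta$ is negative on the arc and positive on the half-line. So \eqref{eq:monotone} is negative for $c=1/4$, and $I(0+)=0$ gives $I(\beta)<0$.

\medskip\noindent\emph{The rational weight.}
Let $\mu(z)=z^3/(z^2+r^2)$. On the arc, $-3\alpha<\arg\mu(z)<-\alpha$, and therefore
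\[
 -\pi<-2\alpha-\sin\alpha\cos\alpha<\Theta<0 .
\]
On the half-line, $-\im\mu(-it)=t^3/(t^2-r^2)$. Take $c=1/4$ if $r<2$ and $c=(r-1)/r^2$ if $r\ge2$. In both cases $\im\omega_\beta$ is negative where $w>c$ and positive where $w<c$. Thus \eqref{eq:monotone} is negative, and $I(0+)<0$ completes part~(3).
\end{proof}

\begin{theorem}\label{thm:two}
Let $F(\tau)=\E f(V_\tau)$ for $0\le\tau\le1$.
\begin{enumerate}
\item For types {\rm(A)} and {\rm(B)}, $F$ is strictly increasing.
\item For type {\rm(C)} with $p>1$, we have $F(\tau)<\max\{F(0),F(1)\}$ when $0<\tau<1$.
\item For type {\rm(C)} with $p=1$ and for type {\rm(D)}, $F$ is strictly decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $F$ is continuous, it suffices to study $F'$ on $(0,1)$.

\medskip\noindent\emph{Type {\rm(A)}.}
By \eqref{eq:V}, $(b_1^2)'=-(b_2^2)'=(1-\tau^2)/(b_1+b_2)$. Equations \eqref{eq:partial} and \eqref{eq:exp} give
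\[
 F'(\tau)=\frac{1-\tau^2}{b_1+b_2}\,\E\bigl[f''(V_\tau+b_1E)-f''(V_\tau-b_2E')\bigr]
 =2(1-\tau^2)\,\E f'''(b_1Y-b_2Y').
\]
For the second equality, compare each term with $\E f''(V_\tau+b_1E-b_2E')$ by \eqref{eq:exp}. Here $f'''$ is defined almost everywhere, and it is odd, nondecreasing, and positive for large arguments.

The pair $(Y+Y',Y-Y')$ has a density $\kappa(x,y)$ proportional to $((x+2)^2-y^2)^{1/2}e^{-x/2}$ on $\{x+2>|y|\}$. It is even in $y$. Moreover $\kappa(x,y)\ge\kappa(-x,y)$ for $x>0$, because whenever $\kappa(-x,y)>0$,
\[
 \frac{\kappa(x,y)}{\kappa(-x,y)}
 =\Bigl(\frac{(2+x)^2-y^2}{(2-x)^2-y^2}\Bigr)^{1/2}e^{-x}\ge\frac{2+x}{2-x}\,e^{-x}>1 .
\]
With $b=b_1+b_2$, the expectation $\E f'''(b_1Y-b_2Y')$ equals
\[
 \int_0^\infty\!\!\int_0^\infty
 \Bigl[f'''\Bigl(\frac{by+\tau x}2\Bigr)-f'''\Bigl(\frac{by-\tau x}2\Bigr)\Bigr]
 \bigl[\kappa(x,y)-\kappa(-x,y)\bigr]\dd x\dd y .
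\]
Both factors are nonnegative, and both are positive when $y<1$ and $x$ is large. Hence $F'>0$.

\medskip\noindent\emph{Types {\rm(B)--(D)}.}
The characteristic function of $V_\tau$ is $e^{-i\tau u}D^{-1/2}$, where $D=1-2i\tau u+2(1-\tau^2)u^2$. Direct differentiation gives
\[
 \frac{\partial}{\partial\tau}\bigl[e^{-i\tau u}D^{-1/2}\bigr]
 =-2i(1-\tau^2)u^3e^{-i\tau u}D^{-3/2}.
\]
Insert $V_\tau$ in \eqref{eq:fourier}, take expectations, and differentiate, noting that $\E V_\tau^2=2$ is constant. The differentiated integral converges absolutely, locally uniformly in $\tau\in(0,1)$. Substitute $z=2\tau u$ and put $\beta=(1-\tau^2)/(2\tau^2)$. For types (B) and (C) we find
\begin{equation}\label{eq:Fprime}
 F'(\tau)=2c_p(1-\tau^2)(2\tau)^{p-3}I(\beta),\qquad\mu(z)=z^{2-p}.
\end{equation}
For type (D) we find $F'(\tau)=s(1-\tau^2)I(\beta)/(\pi\tau^2)$, with $\mu(z)=z^3/(z^2+r^2)$ and $r=2\tau s$.

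Parts (1) and (3) now follow from Lemma~\ref{lem:sign}. Let $1<p<2$. Since $\beta$ decreases with $\tau$, the lemma shows that $F'$ is a positive function times a strictly increasing one. So $F$ is either strictly monotone, or strictly decreasing and then strictly increasing. This proves part~(2).
\end{proof}

Theorems~\ref{thm:reduction} and~\ref{thm:two} combine to give comparisons that go beyond moments.

\begin{corollary}\label{cor:tests}
Let $Q$ be as in Theorem~\ref{thm:main}. If $f$ is of type {\rm(A)} or {\rm(B)}, then $\E f(Q)\le\E f(g^2-1)$, with equality exactly for matrices of rank one. For every $s>0$,
\begin{equation}\label{eq:laplace}
 \E e^{-s|Q|}\le\E e^{-s\sqrt2\,|gg'|},
\end{equation}
with equality exactly for balanced matrices.
\end{corollary}

For $p<2$ we must still compare the two endpoints. We count crossings of their densities, as in~\cite{ENT,BNZ}.

\begin{lemma}\label{lem:transition}
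There is $p_0\in(1,2)$ such that $\Delta(p)=\E|V_1|^p-\E|V_0|^p$ is positive on $(0,p_0)$ and negative on $(p_0,2)$.
\end{lemma}

\begin{proof}
We have $\Delta(0)=\Delta(2)=0$, and $\Delta(1)>0$ by Theorem~\ref{thm:two}. Integrate \eqref{eq:Fprime} over $0<\tau<1$, divide by $p-2$, and let $p\downarrow2$. The quotient $c_p/(p-2)$ tends to $2$, and $I(\beta)$ is positive and continuous in $p\in[2,3)$. Fatou's lemma therefore gives $\Delta'(2)>0$. Thus $\Delta$ is negative just to the left of $2$ and has a zero $p_0\in(1,2)$. It remains to exclude a fourth zero in $[0,2]$.

Let $k(t)=(2\pi t)^{-1/2}e^{-t/2}\mathbf 1_{\{t>0\}}$ and $K_0(x)=\int_0^\infty e^{-x\cosh t}\dd t$. The densities of $|V_1|$ and $|V_0|$ are
\[
 \rho_1(x)=k(1+x)+k(1-x),\qquad \rho_0(x)=\frac{\sqrt2}\pi K_0(x/\sqrt2).
\]
On $(0,1)$, $\rho_1$ increases by the convexity of $k$, while $\rho_0$ decreases. Jensen's inequality on $[0,1]$ gives $K_0(1)\ge e^{-\sinh1}$, so on $(1,\sqrt2]$,
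\[
 \rho_1(x)\le\frac1{2e\sqrt\pi}<0.11<\frac{\sqrt2}\pi e^{-\sinh1}\le\rho_0(x).
\]
On $[\sqrt2,\infty)$, the inequality $-K_0'>K_0$ gives
\[
 \Bigl(\log\frac{\rho_1}{\rho_0}\Bigr)'(x)>\frac1{\sqrt2}-\frac12-\frac1{2(1+x)}\ge0 .
\]
Hence $\rho_1-\rho_0$ changes sign at $m\le3$ points. Suppose that $\Delta$ vanishes at $m+1$ exponents. Choose a nonzero linear combination $P$ of the corresponding powers of $x$ that vanishes at these $m$ points. By Descartes' rule for real exponents, these zeros are simple and $P$ has no other positive zero. Then $P\cdot(\rho_1-\rho_0)$ has constant sign and integral zero, which is impossible.
\end{proof}

\section{Gaussian comparison}\label{sec:gauss}

For the upper bound below $p=2$, we integrate along the curve on which the characteristic exponent is real. Such curves are studied, under the name of spines, in~\cite{KwSpine}.

\begin{theorem}\label{thm:gauss}
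If $\sum_ja_j^2=1$ and $0<p<2$, then $\E|Q_a|^p<\E|N|^p$.
\end{theorem}

\begin{proof}
We may assume that all $n$ coefficients are nonzero. The characteristic function of $Q_a$ is $e^{-\Psi}$, where
\[
 \Psi(z)=\sum_j\Bigl[ia_jz+\tfrac12\log(1-2ia_jz)\Bigr],\qquad
 \Psi'(z)=\sum_j\frac{2a_j^2}{z^{-1}-2ia_j}.
\]
The function $\Psi$ is holomorphic near $0$ and in the half-plane $\re z>0$, and $\re\Psi'>0$ in that half-plane.

\medskip\noindent\emph{The curve.}
Since $\Psi(z)=z^2+O(z^3)$, the equation $\Psi(z(y))=y$ has a smooth solution $z(y)=\sqrt y+O(y)$ for small $y>0$. Continue it by the differential equation $z'=1/\Psi'(z)$. Its real part increases, so it stays in the half-plane. At infinity,
\[
 \Psi'(z)=i\sum_ja_j+\frac n{2z}+O(|z|^{-2}),
\]
so $1/\Psi'(z)=O(|z|)$. The solution therefore exists for all $y>0$. We claim that
\begin{equation}\label{eq:modulus}
 |z(y)|>\sqrt y .
\end{equation}
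The formula $\Psi(z)=z\int_0^1\Psi'(tz)\dd t$ can be written as $\Psi(z)=z^2\,\E(1-iTz)^{-1}$. Here $T=2a_JS$, where $\mathbb P(J=j)=a_j^2$ and $S$ is independent of $J$ with density $2t$ on $(0,1)$. Put $z=z(y)$ and $A=\E|1-iTz|^{-2}$. Taking real parts in
\[
 \frac yz=\E\frac{z}{1-iTz}=\E\frac{z+iT|z|^2}{|1-iTz|^2}
\]
gives $y/|z|^2=A$. Also $y/|z|^2=|\E(1-iTz)^{-1}|<\sqrt A$ by the Cauchy--Schwarz inequality, since $T$ is not constant. Hence $A<1$, which is \eqref{eq:modulus}.

\medskip\noindent\emph{The moment integral.}
By \eqref{eq:fourier},
\[
 \E|Q_a|^p=c_p\re\int_0^\infty\bigl(1-e^{-\Psi(z)}\bigr)z^{-p-1}\dd z .
\]
We move the path to the curve $z(y)$. At the origin the integrand is $O(|z|^{1-p})$. For large $R=|z(y)|$, join $R$ to $z(y)$ by a circular arc in the half-plane. On this arc $|e^{-\Psi(z)}|$ is comparable, uniformly in $R$, to $R^{-n/2}\exp(\im z\sum_ja_j)$, which is monotone along the arc. At both ends $|e^{-\Psi}|\le1$. So $e^{-\Psi}$ is uniformly bounded on the arc, and the arc contributes $O(R^{-p})$. Cauchy's theorem, integration by parts, and \eqref{eq:modulus} now give
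\[
 \E|Q_a|^p=\frac{c_p}p\int_0^\infty e^{-y}\re\bigl[z(y)^{-p}\bigr]\dd y
 <\frac{c_p}p\int_0^\infty e^{-y}y^{-p/2}\dd y=\E|N|^p .
\]
The last equality is the same computation with $\Psi(z)=z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p>2$, the function $|x|^p$ is of type (A) or (B). Part~(1), with its equality cases, is thus contained in Corollary~\ref{cor:tests}.

For $1\le p<2$, Theorems~\ref{thm:reduction} and~\ref{thm:two} applied to $-|x|^p$ give
\[
 \E|Q|^p\ge\min\{\E|V_0|^p,\E|V_1|^p\},
\]
and the inequality is strict unless $M$ is balanced or has rank one. For $0<p<1$, we combine \eqref{eq:laplace} with
\[
 |x|^p=\frac p{\Gamma(1-p)}\int_0^\infty\bigl(1-e^{-s|x|}\bigr)s^{-p-1}\dd s .
\]
This gives $\E|Q|^p\ge\E|V_0|^p$, with equality exactly for balanced $M$. Since $\|V_0\|_p=\sqrt2\,\|g\|_p^2$, Lemma~\ref{lem:transition} yields the lower bound in part~(2), the assertion about $p_0$, and the equality cases.

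The upper bound in part~(2) is Theorem~\ref{thm:gauss}. For $M=I_n$, the variable $Q$ has second moment $2$ and converges in law to $N$ as $n\to\infty$. Hence $\|Q\|_p\to\sqrt2\,\|g\|_p$ for $0<p<2$, and the upper constant is optimal.
\end{proof}

\end{document}
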